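# Generalized Jones traces: existence theorems and a counterexample to Green's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green showed that a generalized Jones trace, if it exists, computes the leading Kazhdan–Lusztig coefficients of fully commutative elements, provided the Coxeter graph is bipartite and star reducible. He conjectured that such traces always exist. We construct a trace computing these coefficients for every star reducible graph, and for every graph whose edge labels exceed its independence number. We disprove the general conjecture. We also determine all Coxeter groups whose fully commutative elements form a union of two-sided cells.

## 1. Introduction

### Notation

Let $(W,S)$ be a Coxeter system of finite rank with graph $X$. Generators $s,t$ are *adjacent* if $m(s,t)\ge3$. We write $D_L(w),D_R(w)$ for the descent sets, and $w_I$ for the longest element of a finite parabolic subgroup $W_I$. Put
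$$u=v^{-1},\qquad \delta=v+u,\qquad \mathcal A=\mathbb Z[v,u],\qquad \mathcal A^-=\mathbb Z[u].$$

The Hecke algebra $\mathcal H$ has basis $T_w$, normalized by $T_s^2=1+(v-u)T_s$. Its Kazhdan–Lusztig basis is $C_w=\sum_y P^*_{y,w}T_y$, with $P^*_{y,w}\in u\mathcal A^-$ for $y\ne w$. Let $\tilde\mu(x,y)$ be the coefficient of $u$ in $P^*_{x,y}+P^*_{y,x}$.

Let $\theta:\mathcal H\to TL=TL(X)$ be the quotient by the ideal generated by the elements
$$C_{w_I}=\sum_{z\in W_I}u^{\ell(w_I)-\ell(z)}T_z,$$
where $I$ runs over the edges with finite label. Put $t_w=\theta(T_w)$, and let $*$ be the anti-involution $t_w\mapsto t_{w^{-1}}$.

Let $W_c$ be the set of fully commutative (FC) elements. The other elements are called *complex*. The $t_x$ with $x\in W_c$ form a basis of $TL$ (Graham); let $\mathcal L$ be their $\mathcal A^-$-span. The canonical basis element $c_x$ is the unique bar-invariant element of $t_x+u\mathcal L$, and $c_x^*=c_{x^{-1}}$ [GL1; G1, Theorem 2.1]. For example, $c_s=t_s+u$.

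Green [G1] considers the following properties.

* **Property B.** There is a symmetric $\mathcal A$-bilinear form on $TL$ such that left multiplication by each $c_s$ is self-adjoint and $\langle c_x,c_y\rangle\equiv\delta_{xy}\pmod{u\mathcal A^-}$.
* **Property F** (star reducibility). Every FC element reduces to a product of commuting generators by star reductions. A left star reduction replaces a reduced FC product $sty$, with $s,t$ adjacent, by $ty$. Right star reductions are defined symmetrically.

We call an $\mathcal A$-linear map $\tau:TL\to\mathcal A$ a **$\mu$-trace** if

* $\tau(hh')=\tau(h'h)$ and $\tau(h^*)=\tau(h)$;
* $\tau$ is *homogeneous*, meaning $\tau(c_x)\in v^{\ell(x)}\mathbb Z[v^{\pm2}]$;
* for all $x,y\in W_c$,
$$\tau(c_xc_{y^{-1}})\equiv\delta_{xy}+\tilde\mu(x,y)\,u\pmod{u^2\mathcal A^-}.\tag{1}$$

A $\mu$-trace is a generalized Jones trace in Green's sense, and the form $\langle h,h'\rangle=\tau(hh'^*)$ gives Property B.

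We call $X$ **compatible** if $\theta(C_w)=0$ for all complex $w$. These $C_w$ then span $\ker\theta$, and $\theta(C_x)=c_x$ for $x\in W_c$ [GL2, §1.2].

### Previous results

Green's trace theorem [G1, Theorem 7.10] says that if $X$ is bipartite and has Properties B and F, then every homogeneous trace giving Property B satisfies (1).

He conjectured that Property B always holds. It is known in types $A_n,B_n,D_n,E_n,H_n,I_2(m)$ [G1, Remark 2.5; G3], and is trivial when no edge label is finite. Results in type $\widetilde A$ are reported in [G1, Remark 7.14]. I know of no more general existence theorem.

Green–Losonczy [GL3] and Shi [Sh] settled compatibility for connected graphs of finite or affine type. Such a graph is compatible if it has no branch point and is not $\widetilde F_4$. Otherwise $W_c$ is not a union of two-sided cells.

### New results

Let $\alpha(X)$ be the largest size of an *independent* set, that is, a set of pairwise commuting generators. Let $m(X)\in\{3,4,\dots,\infty\}$ be the smallest edge label, with $m(X)=\infty$ if there are no edges.

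**Theorem 1.** *Suppose each connected component $X'$ of $X$ satisfies one of the following:*

1. *$X'$ has Property F;*
2. *$\alpha(X')<m(X')$;*
3. *$X'$ has type $\widetilde A_n$ or $\widetilde C_n$.*

*Then $TL(X)$ has a $\mu$-trace. In particular, $X$ has Property B.*

Thus Property B can be deleted from the hypotheses of Green's theorem. Bipartiteness can also be deleted if the trace is suitably chosen; a choice is unavoidable by [G1, Remark 7.14].

Case 2 goes well beyond Property F. It covers every underlying graph once the labels are large enough. It also covers every labelling of a graph without three pairwise commuting generators.

**Theorem 2.** *For connected $X$ the following are equivalent:*

* *(a) $X$ is compatible;*
* *(b) $W_c$ is a union of two-sided Kazhdan–Lusztig cells;*
* *(c) $\alpha(X)<m(X)$, or $X$ has type $A_n$, $B_n$, $\widetilde A_n$ or $\widetilde C_n$.*

**Theorem 3.**

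*(a) Let $X$ be the complete bipartite graph $K_{2,7}$ minus one edge, with all labels 3. Then Property B fails, so Green's conjecture is false. Green's Property W and the projection property $\theta(C_x)=c_x$ also fail.*

*(b) In type $\widetilde D_4$ there is no $\mu$-trace, and the canonical basis has a negative structure constant. This disproves [GL2, Conjecture 1.2.4].*

So some hypothesis is needed in Theorem 1, even for trees. I do not claim that the stated one is necessary.

## 2. Graphs with $\alpha(X)<m(X)$ are compatible

This section is elementary. We call $x$ a *prefix* of $y$, and $x'$ a *suffix*, if $y=xx'$ with lengths adding. If $s\neq t$ lie in $D_L(y)$, then $m(s,t)<\infty$ and $w_{\{s,t\}}$ is a prefix of $y$. In particular, if they commute then $s\in D_L(ty)$. For $I\subseteq S$, let $Z(I)$ be the set of generators outside $I$ that commute with all of $I$.

The *heap* of a word is the partial order on its positions generated by $i<j$ whenever $i$ precedes $j$ and their labels are equal or adjacent. An *obstruction* is a convex chain labelled either $ss$, or $sts\cdots$ with $m(s,t)\ge3$ letters. A word is a reduced word of an FC element if and only if its heap has no obstruction [St, Proposition 3.3].

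### 2.1. Reduced words when all labels are at least 4

Throughout this subsection, assume $m(X)\ge4$.

**Lemma 2.1.** *Let $e\ne e'$ be generators adjacent to $f$.*

*(a) No element has both $fe$ and $e'$ as prefixes.*

*(b) No element has both $ef$ and $e'f$ as prefixes.*

*Proof.* (a) Take a shortest counterexample $x$, over all choices of $e,e',f$. It has prefix $fe'fe'$, so $fx$ has prefixes $e$ and $e'fe'$. If $e,e'$ are adjacent, the prefixes $e'f$ and $e$ make $fx$ a shorter counterexample. Otherwise $e'fx$ has prefixes $fe'$ and $e$, and is a shorter counterexample.

(b) Take a shortest counterexample $x$. By (a), $e$ and $e'$ commute. Then $f,e'\in D_L(ex)$, so $e'ex$ has prefix $fe'f$. By symmetry it has prefix $fef$. Hence $fe'ex$ is a shorter counterexample. ∎

**Lemma 2.2.** *Let $p_0\cdots p_k$, with $k\ge1$, be a reduced word of an FC element in which each letter after the first is adjacent to an earlier letter. Suppose $p_1\cdots p_kb$ is a reduced product with left descent $p_0$. Then either $p_0\cdots p_k$ alternates between two generators, or $k\ge3$ and $p_0\cdots p_{k-1}$ does.*

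*Proof.* Put $x_i=p_{i+1}\cdots p_kb$. Since $p_0,p_1\in D_L(x_0)$, the number $n=m(p_0,p_1)$ is finite. Let $p_0\cdots p_j$ be the longest alternating initial segment, and put $e=p_{j-1}$, $f=p_j$. Full commutativity gives $n-j\ge2$, and $x_j$ has the prefix $efe\cdots$ of length $n-j$.

Suppose $j<k$ and put $h=p_{j+1}\in D_L(x_j)$. Then $h\notin\{e,f\}$. By Lemma 2.1(a), $h$ is not adjacent to $e$. So $h$ is adjacent to $f$, and $h\in D_L(ex_j)$. Applying Lemma 2.1(a) to $ex_j$ gives $n-j=2$, so $j\ge2$. Since $f,h\in D_L(ex_j)$, the element $x_{j+1}$ has prefix $efhf$.

Suppose also $j+1<k$, and put $h'=p_{j+2}\in D_L(x_{j+1})$. Clearly $h'\ne h$. If $h'=e$, commuting it past $h$ produces an alternating factor of length $n$, which is impossible. If $h'=f$, then $x_j$ contradicts Lemma 2.1(b). Now $h'$ is adjacent to one of $e,f,h$. Taking the first of these to which it is adjacent, we contradict Lemma 2.1(a) for $x_{j+1}$, $ex_{j+1}$ or $fex_{j+1}$ respectively. Thus $k=j+1$. ∎

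**Lemma 2.3.** *Let $I$ be an edge and $z\in W_I$ with $\ell(z)\ge3$. Suppose that $az$ is FC, that $D_R(a)\cap(I\cup Z(I))=\emptyset$, and that $D_L(b)\cap I=\emptyset$. Then the product $azb$ is reduced.*

*Proof.* Suppose not. Let $a_0$ be a shortest suffix of $a$ such that $a_0zb$ is not reduced, and write $a_0=pa_1$ reduced with $p\in S$. Then $a_1zb$ is reduced and has left descent $p$.

A second left descent of $a_0$ would commute with $p$ and could be cancelled, giving a shorter such suffix. So $D_L(a_0)=\{p\}$, and each later letter of $a_0$ is adjacent to an earlier one. The last letter $r$ of $a_0$ lies outside $I$ and is adjacent to a member of $I$. Write $z=sts\cdots=sz'$.

If $s$ is adjacent to a letter of $a_0$, Lemma 2.2 applies to $a_0z$. This is a contradiction, since deleting the last letter still leaves $r,s,t$.

Otherwise $s$ does not occur in $a_0$, because the support of $a_0$ is connected and contains $r\neq s$. So $s$ commutes with $a_0$, we have $p\in D_L(a_1z'b)$, and $r$ is adjacent to $t$. Lemma 2.2 applied to $a_0z'$ forces $z'=ts$ and $a_0t=\cdots trt$. Then $t$ is a letter of $a_0$ adjacent to $s$, a contradiction. ∎

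### 2.2. A degree bound

Now let $X$ be arbitrary and put $\alpha=\alpha(X)$. Fix $N$ and assume
$$t_w\in u\mathcal L\quad\text{for all complex }w\text{ with }\ell(w)<N.\tag{$H_N$}$$
Then $t_w\in\mathcal L$ whenever $\ell(w)<N$. If such a $w$ is complex, $\theta(C_w)$ is bar-invariant and lies in $u\mathcal L$, so it is zero.

A *triple* $(a,K,b)$ consists of an independent set $K$ and elements $a,b\in W$ with $K\cap D_R(a)=K\cap D_L(b)=\emptyset$. Its *size* is $\ell(a)+|K|+\ell(b)$, and its *value* is
$$[a,K,b]=t_ac_Kt_b,\qquad c_K=\prod_{s\in K}c_s.$$

A *slide* replaces $(a,K,b)$ by $(ar,K,rb)$, where $r\in Z(K)$ lies in exactly one of $D_R(a)$ and $D_L(b)$. The result is a triple of the same size and value. We call a triple

* of *type I* if $aw_K$ or $w_Kb$ is complex;
* of *type II* if $D_R(a)\cap D_L(b)\cap Z(K)\neq\emptyset$;
* *stable* if no sequence of slides, including the empty one, brings it to type I or II.

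**Lemma 2.4.** *Let $(a,K,b)$ be stable, and let $\sigma$ be an obstruction in the heap $H$ of the concatenated word $a\,w_K\,b$. Then $\sigma$ has three consecutive elements labelled $r,s,r$ and lying in $a,K,b$ respectively. Moreover, $r$ commutes with $K\setminus\{s\}$, the part of $\sigma$ in $a$ is a suffix of $a$, and the part in $b$ is a prefix of $b$.*

*Proof.* Let $H^-$ be the set of elements of $a$ lying below an element of $K$. Let $H^+$ be the set of elements of $b$ lying above one.

The other elements of $b$ form a prefix of $b$ with labels in $Z(K)$. By stability they can be slid into $a$ one at a time, and the result is not of type I. So $H\setminus H^+$ has no obstruction. Likewise $H\setminus H^-$ has none. Hence $\sigma$ meets both $H^-$ and $H^+$.

Let $i$ be the last element of $\sigma$ in $H^-$, and $j$ the first in $H^+$. From the form of an obstruction, either the label of $i$ recurs later in $\sigma$, or the label of $j$ occurs earlier. By symmetry, assume the former. Let $r$ be the label of $i$, and let $i''$ be its next occurrence in $\sigma$.

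The element $i$ is covered by some $i'\in H^-\cup K$. Its label $s$ is adjacent to $r$, since $aw_K$ is reduced. Therefore $i<i'<i''$, and $i'\in\sigma$ by convexity. The choice of $i$ gives $i'\in K$. So $i,i',i''$ are the required elements.

Any other member of $K$ adjacent to $r$ would lie between $i$ and $i''$, contradicting convexity. Any element of $a$ covering an element of $\sigma$ lies below $i'$ or $i''$, and so belongs to $\sigma$. Thus $\sigma$ meets $a$ in a suffix. The argument for $b$ is symmetric. ∎

**Lemma 2.5.** *Assume $(H_N)$, and let $(a,K,b)$ have size less than $N$. Then $[a,K,b]\in v^{\alpha-|K|}\mathcal L$. If the triple can be slid to type I, then $[a,K,b]\in v^{\alpha-|K|-1}\mathcal L$.*

*Proof.* Use induction on the size. After sliding, there are four cases.

*Type I.* Say $aw_K$ is complex. We have
$$C_{aw_K}=\sum_{a'}P^*_{a'w_K,\,aw_K}\,T_{a'}C_{w_K},$$
summed over minimal coset representatives $a'\le a$ for $W/W_K$. Since $\theta(C_{aw_K})=0$, the value $[a,K,b]$ is a $u\mathcal A^-$-combination of values $[a',K,b]$ with $a'<a$. This proves both assertions in this case.

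*Type II.* Write $a=a'r$ and $b=rb'$ with $r\in Z(K)$. Since $t_r^2=u^2+(v-u)c_r$,
$$[a,K,b]=u^2[a',K,b']+(v-u)[a',K\cup\{r\},b'],$$
and induction applies.

*Stable, with no obstruction.* Then $t_at_{w_K}t_b\in\mathcal L$, and
$$[a,K,b]=t_at_{w_K}t_b-\sum_{K'\subsetneq K}(-u)^{|K\setminus K'|}[a,K',b].$$
Induction applies again.

*Stable, with an obstruction.* Take $r,s$ from Lemma 2.4 and put $K'=K\setminus\{s\}$. Write $a=a'z_1$ and $b=z_2b'$, where $z_1$ is the longest suffix of $a$ in $\langle r,s\rangle$ and $z_2$ is the longest such prefix of $b$. Then $z_1s$ and $sz_2$ are FC, and
$$\ell(z_1)+1+\ell(z_2)\ge m(r,s).$$

We use two dihedral facts, for FC elements $y,y'\neq1$ of $\langle r,s\rangle$.

* If $y$ ends in $p$, then $c_y=\sum_z u^{\ell(y)-\ell(zp)}t_zc_p$, summed over the suffixes $z$ of $yp$. This relation is unitriangular over $\mathcal A^-$.
* If $y$ ends in $s$ and $y'$ begins with $s$, then $\delta^{-1}c_yc_{y'}$ is an integer combination of dihedral elements $c_{y''}$ with $y''\neq1$ [G1, Proposition 6.6].

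It follows that $t_{z_1}c_st_{z_2}=\delta^{-1}(t_{z_1}c_s)(c_st_{z_2})$ is an $\mathcal A^-$-combination of elements $t_zc_p$, where $p\in\{r,s\}$, $z\in\langle r,s\rangle$ and $\ell(z)<\ell(zp)<m(r,s)$. So $[a,K,b]$ is an $\mathcal A^-$-combination of the values of the triples $(a'z,K'\cup\{p\},b')$. These have smaller size, and $|K'\cup\{p\}|=|K|$. ∎

### 2.3. The induction

**Proposition 2.6.** *If $\alpha(X)<m(X)$, then $X$ is compatible.*

*Proof.* It suffices to show that $(H_N)$ implies $(H_{N+1})$. Let $w$ be complex of length $N$. A shortest complex prefix of $w$ has the form $aw_I$, where $I$ is an edge with finite label $n>\alpha$. Write $w=aw_Ib$ reduced.

By minimality, $az$ is FC for every $z\in W_I\setminus\{w_I\}$, and $D_R(a)\cap(I\cup Z(I))=\emptyset$. Put $E_z=t_at_zt_b$. Then
$$t_w=-\sum_{z\in W_I\setminus\{w_I\}}u^{\,n-\ell(z)}E_z.\tag{2}$$

Lemma 2.5 gives $E_z=[a,\emptyset,zb]\in v^\alpha\mathcal L$. If $z=pz'$ is reduced with $p\in I$, it also gives
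$$E_z=[a,\{p\},z'b]-uE_{z'}\in v^{\alpha-1}\mathcal L.\tag{3}$$

We claim that
$$E_z\in\mathcal L+v^{\alpha-2}\mathcal L\qquad\text{if }\ell(z)\ge2.\tag{4}$$
Write $z=pz'=z''p'$ reduced, with $p,p'\in I$. Applying (3) to $z'$ and $z''$ gives
$$E_z\equiv[a,\{p\},z'b]\equiv[az'',\{p'\},b]\pmod{v^{\alpha-2}\mathcal L}.$$
If either triple can be slid to type I, Lemma 2.5 proves (4).

Suppose neither can. Then all slides are commutation moves, so they preserve the heap $H$ of the word $azb$. A triple of type II would give an obstruction $rr$ in $H$. Since $az$ and $zb$ are reduced, one $r$ would lie in $a$ and the other in $b$. Convexity would then force $r\in D_R(a)\cap Z(I)$, which is empty. So both triples are stable.

By Lemma 2.4, any obstruction in $H$ contains the first and last letters of $z$. By convexity it contains all of $z$, so its labels are the members of $I$. By the same lemma it meets $a$ in a nonempty suffix, contradicting $D_R(a)\cap I=\emptyset$. So $H$ has no obstruction and $E_z\in\mathcal L$. This proves (4).

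Since $n\ge\max(3,\alpha+1)$, the terms of (2) with $\ell(z)\le2$ lie in $u\mathcal L$. For the other terms it suffices that $E_z\in\mathcal L$. If $\alpha\le2$, this is (4). If $\alpha\ge3$, then $m(X)\ge4$, and Lemma 2.3 gives $E_z=t_{azb}$. This lies in $\mathcal L$ because $\ell(azb)<N$. ∎

## 3. Traces and cells from Soergel bimodules

We use the following results of Soergel [So] and Elias–Williamson [EW]; see also [EMTW].

Let $R=\operatorname{Sym}(\mathfrak h^*)$ for Soergel's real realization $\mathfrak h$, with $\mathfrak h^*$ in degree 2. The simple roots span a copy $V\subseteq\mathfrak h^*$ of the geometric representation.

* Soergel bimodules form a Krull–Schmidt monoidal category with split Grothendieck ring $\mathcal H$. Its indecomposable objects are the shifts of bimodules $B_w$ of class $C_w$.
* $\operatorname{Hom}^\bullet(B_x,B_y)$ is a free $R$-module of graded rank $\sum_zP^*_{z,x}P^*_{z,y}$, where $u^i$ records a generator of degree $i$.
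* Tensoring with $B_s$ on either side is self-adjoint. There is a duality fixing each $B_w$.
* Let $W_I$ be finite, and let $\pi_I$ be the product of its positive roots. Then $B_{w_I}=R\otimes_{R^{W_I}}R$ up to shift. The extension $R^{W_I}\subseteq R$ is Frobenius, with trace $\partial_I(f)=\sum_{w\in W_I}w(f/\pi_I)$.

Let $\Omega\subseteq W$ be such that the $C_w$ with $w\in\Omega$ span a two-sided ideal. Sums of shifts of the $B_w$ with $w\in\Omega$ then form a class closed under tensoring on either side. Let $\mathcal I(M,M')\subseteq\operatorname{Hom}^\bullet(M,M')$ be the $R$-submodule of maps that factor through such sums.

### 3.1. The trace

The idea of taking graded dimensions in a quotient category comes from Elias's treatment of type $A$ [E].

**Proposition 3.1.** *Every compatible graph has a $\mu$-trace.*

*Proof.* Take $\Omega=W\setminus W_c$. Define an $\mathcal A$-bilinear form on $\mathcal H$ by
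$$\langle C_x,C_y\rangle=(1-u^2)^{\dim\mathfrak h}\sum_i u^i\dim\bigl(\operatorname{Hom}^i(B_x,B_y)/\mathcal I^i(B_x,B_y)\bigr).$$
The sum is the Hilbert series of a finitely generated graded $R$-module. By the Hilbert–Serre theorem, the right side lies in $\mathcal A$.

The form vanishes if $x$ or $y$ lies in $\Omega$, so it descends to $TL$. Duality preserves $\mathcal I$, so the form is symmetric. The adjunctions for $B_s$ preserve $\mathcal I$, and the graded multiplicities in $B_s\otimes B_x$ and $B_x\otimes B_s$ are bar-invariant. Hence left and right multiplication by $c_s$ are both self-adjoint.

Put $\tau(h)=\langle h,1\rangle$. Then $\langle h,h'\rangle=\tau(h'^*h)=\tau(hh'^*)$, so $\tau$ is a $*$-invariant trace. It is homogeneous because $\operatorname{Hom}^i(B_x,R)=0$ unless $i\equiv\ell(x)\pmod2$.

Let $x,y\in W_c$ and $w\in\Omega$. Nonzero homogeneous maps $B_x\to B_w$ and $B_w\to B_y$ have positive degree. Hence $\mathcal I^i(B_x,B_y)=0$ for $i\le1$. Modulo $u^2\mathcal A^-$, we obtain
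$$\tau(c_xc_{y^{-1}})\equiv\sum_zP^*_{z,x}P^*_{z,y}\equiv\delta_{xy}+\tilde\mu(x,y)u.\qquad∎$$

### 3.2. The obstruction to compatibility

**Proposition 3.2.** *Let $W$ be irreducible and neither finite nor affine. If $W_I$ and $W_J$ are finite and $\ell(w_I)=\ell(w_J)$, then $w_I$ and $w_J$ lie in the same two-sided cell.*

For isomorphic parabolic subgroups, this conclusion was suggested by Xi [X].

*Proof.* Take $\Omega=\{w:w\le_{LR}w_J\}$, and let $\mathfrak a=\mathcal I(R,R)$, an ideal of $R$. By symmetry it suffices to show that $w_I\in\Omega$.

*Step 1: $\mathfrak a$ is $W$-stable.* Let $f\in\mathfrak a$, and let $\beta$ be the simple root of $s$. Ignoring shifts, $B_s\otimes_RB_s=R\otimes_{R^s}R\otimes_{R^s}R$, and multiplication by $f$ in the middle factor belongs to $\mathcal I$. Compose it with the bimodule maps
$$1\mapsto\tfrac12(\beta\otimes1\otimes1+1\otimes1\otimes\beta),\qquad a\otimes b\otimes c\mapsto a\,\partial_s(b)\,c.$$
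This gives $\beta\partial_s(f)=f-sf\in\mathfrak a$.

*Step 2: for finite $W_K$, we have $w_K\in\Omega$ if and only if $\pi_K\in\mathfrak a$.* Let $e_i,e_i'$ be dual bases for $\partial_K$. The trace of multiplication by $f$ on $R$ over $R^{W_K}$ equals both $\partial_K(f\sum_i e_ie_i')$ and $\sum_{w\in W_K}wf=\partial_K(f\pi_K)$. Thus $\sum_i e_ie_i'=\pi_K$. So multiplication by $\pi_K$ factors through $B_{w_K}$, by way of $1\mapsto\sum_i e_i\otimes e_i'$. This proves one implication.

Conversely, let $\pi_K\in\mathfrak a$. The composite
$$a\otimes c\mapsto a\otimes1\otimes c\mapsto a\otimes\pi_K\otimes c\mapsto a\,\partial_K(\pi_K)\otimes c$$
belongs to $\mathcal I$ and equals $|W_K|$ times the identity of $B_{w_K}$. The Krull–Schmidt property gives $w_K\in\Omega$.

*Step 3: $\pi_I$ lies in the span $U$ of the $W$-orbit of $\pi_J$.* Let $G$ be the group of isometries of the Tits form on $V$ that fix its radical pointwise. Benoist and de la Harpe [BH] proved that $W$ is Zariski dense in $G$. Hence $U$ is $G$-stable.

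Choose a complement $V_0$ to the radical, with projection $\rho:V\to V_0$. Let $K$ be $I$ or $J$. The span $V_K$ of the roots of $W_K$ is positive definite, so $\rho$ is injective on it. Therefore $\rho|_{V_K}$ is the restriction of an element of $G$ of the form $x\mapsto x+\varphi(\rho x)$, where $\varphi$ takes values in the radical.

The polynomial $\rho(\pi_K)\in\operatorname{Sym}(V_0)$ is nonzero. It is harmonic, because its Laplacian is $W_K$-anti-invariant of degree less than $\ell(w_K)$. Harmonic polynomials of a fixed degree form an irreducible module for $O(V_0)\subseteq G$. So $U$ contains, in turn, $\rho(\pi_J)$, $\rho(\pi_I)$ and $\pi_I$.

Step 2 gives $\pi_J\in\mathfrak a$. Steps 1 and 3 give $\pi_I\in\mathfrak a$. Step 2 then gives $w_I\in\Omega$. ∎

**Proof of Theorem 2.** If (a) holds, the $C_w$ with $w$ complex span an ideal, so (b) holds. Condition (c) implies (a) by Proposition 2.6 and, for the four named families, by [GL3, Sh].

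Assume (b). If $X$ is finite or affine, [GL3, Sh] show that it has no branch point and is not $\widetilde F_4$. Outside the four named families, this leaves $F_4,H_3,H_4,I_2(m)$ and $\widetilde G_2$. All of these have $\alpha\le2$, so (c) holds.

Otherwise, suppose $\alpha(X)\ge m(X)$. Choose an edge $J$ with label $m(X)$ and an independent set $I$ of size $m(X)$. By Proposition 3.2, the FC element $w_I$ and the complex element $w_J$ lie in one cell. This contradicts (b). ∎

## 4. Star reducible graphs

Many graphs with Property F are not compatible, so they need a second construction. We adapt Lusztig's asymptotic ring [L] to $TL$.

**Proposition 4.1.** *Suppose $X$ has Property F and that the number of FC elements of length at most $r$ is $O(r)$. Then $TL$ has a homogeneous $*$-invariant trace $\tau$ with $\tau(c_xc_{y^{-1}})\equiv\delta_{xy}\pmod{u\mathcal A^-}$.*

*Proof.* Let $n(x)$ be the largest size of an antichain in the heap of $x\in W_c$. We use the following facts and their mirror images. They are Proposition 5.3, Corollary 5.4, Proposition 6.3(ii) and Lemma 7.2 of [G1]. The hypothesis Property W in those results follows from Property F by [G2, Theorem 4.6(i)].

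* **(F1)** If $s\in D_L(x)$ then $c_sc_x=\delta c_x$. Otherwise $c_sc_x$ is an integer combination of $c_y$ with $s\in D_L(y)$. The $c_y$ with $s\in D_L(y)$ span $\{h:c_sh=\delta h\}$.
* **(F2)** If $s,t$ are adjacent and $t\in D_L(x)$, then $c_sc_x=c_{sx}+c_{tx}$. The first term is omitted unless $sx\in W_c$, and the second unless $s\in D_L(tx)$.
* **(F3)** Star reductions preserve $n$.

In particular, a left star reduction $x=sx'$ with $t\in D_L(x')$ gives
$$c_x=c_sc_{x'}-c_{x''},\tag{5}$$
where $x''=tx'$ and the last term is omitted unless $s\in D_L(x'')$.

**Step 1: a factorization.** Adapting a term of [GX], call $x\in W_c$ a *stub* if it has no right star reduction. Suffixes of stubs are stubs, and left star reductions preserve $D_R$. So a stub $x$ reduces by left star reductions to $w_K$, where $K=D_R(x)$ and $|K|=n(x)$. Write $x=gw_K$.

We claim that if $z\in W_c$ and $D_L(z)=K$, then $gz$ is reduced and FC, and
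$$c_xc_z=\delta^{|K|}c_{gz},\qquad D_L(gz)=D_L(x),\qquad n(gz)=n(z).\tag{6}$$

Use induction on $\ell(g)$; the case $g=1$ is (F1). Otherwise take a reduction $x=sx'$ as in (5). Write $x'=g'w_K$ and $y'=g'z$. In the heap of $y'$, every element outside $x'$ lies above an element of $K$.

We show that $x'$ and $y'$ have the same longest prefix in $\langle s,t\rangle$. If not, let $j$ be the first element of the longer prefix that lies outside $x'$, and let $i$ be its predecessor there. Prefixes are down-sets, and the elements of $K$ are maximal in $x'$. Since $j$ lies above one of them, $i\in K$.

Let $i^-$ precede $i$ in the alternating prefix $st\cdots$ of $x$. It has the same label as $j$. Any element of $x$ covering $i^-$ therefore lies below $j$ in $y'$, and so equals $i$. Thus $\{i^-,i\}$ is a suffix of $x$, and $x$ has a right star reduction. This is a contradiction.

Hence $sy'$ is FC, and $s\in D_L(ty')$ exactly when $s\in D_L(tx')$. Now (5), (F2) and induction give the product formula in (6). The descent formula holds because every element outside $x$ lies above an element of $K$. The formula for $n$ follows from (F3).

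**Step 2: a filtration.** Any $y\in W_c$ reduces by right star reductions to a stub $x=gw_K$. Each removed letter lies above an element of $K$. So $y=gz$ with $D_L(z)=K$ and $|K|=n(y)$.

For $r\in S$, we have $c_yc_r=\delta^{-|K|}c_x(c_zc_r)$. By (F1), $c_zc_r$ is a combination of $c_{z'}$ with $D_L(z')\supseteq K$. If $D_L(z')=K$, then (6) applies. If $D_L(z')\supsetneq K$, induction using (5) and (F1)–(F3) shows that $c_xc_{z'}$ involves only $c_w$ with $n(w)=n(z')>|K|$. Thus
$$c_w\text{ occurs in }c_yc_r\ \Longrightarrow\ n(w)\ge n(y),\ \text{ and }D_L(w)=D_L(y)\text{ if }n(w)=n(y).\tag{7}$$

By (7) and its mirror image, the $c_y$ with $n(y)\ge k$ span a two-sided ideal $TL_{\ge k}$. Fix $k$, and put
$$Y=\{y\in W_c:n(y)=k\},\qquad E=\mathbb ZY,\qquad M=TL_{\ge k}/TL_{\ge k+1}=\mathcal A\otimes E.$$

Let $\Pi_s$ be the diagonal projection of $M$ onto the basis elements with left descent $s$. For adjacent $s,t$, put $\lambda_{st}=c_s\Pi_t$. By (F2), this is an integer matrix with transpose $\lambda_{ts}$. Define right-handed operators $\Pi'_s,\lambda'_{st}$ in the same way. By the mirror image of (7), the left action of $TL$ commutes with each $\Pi_s'$, and hence with each $\lambda'_{st}$.

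**Step 3: leading terms.** We claim that each $c_x$ acts on the left of $M$ as
$$v^{n(x)}(\Lambda_x+O(u)),\tag{8}$$
where $\Lambda_x$ lies in the ring generated by the $\Pi_s$ and $\lambda_{st}$, and $\Lambda_{x^{-1}}=\Lambda_x^{\mathsf T}$.

For $x=w_K$, (F1) gives $\Lambda_x=\prod_{s\in K}\Pi_s$. In the situation of (5), the image of $c_{x'}$ lies in that of $\Pi_t$. So
$$\Lambda_x=\lambda_{st}\Lambda_{x'}-\Lambda_{x''}.$$
For the inverse, $c_{x'^{-1}}c_s=\delta^{-1}c_{x'^{-1}}c_tc_s$ acts as $c_{x'^{-1}}\lambda_{ts}(\Pi_s+O(u))$. So
$$\Lambda_{x^{-1}}=\Lambda_{x'^{-1}}\lambda_{ts}-\Lambda_{x''^{-1}}.$$
Property F and induction on length prove the claim.

For $x,y\in Y$, put $x\circ y=\Lambda_xy$. This is the coefficient of $v^k$ in the product $c_xc_y$ in $M$. So $(E,\circ)$ is associative, and $\iota:x\mapsto x^{-1}$ is an anti-involution of it. By the mirror image of (8) and Step 2, right $\circ$-multiplications commute with the left action of $TL$.

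**Step 4: $E$ has an identity.** Let $x=gw_K\in Y$ be a stub. Since $c_xc_K=\delta^kc_x$, the operator $\Lambda_x$ kills every $z\in Y$ with $D_L(z)\ne K$. By (6) it sends each remaining $z$ to $gz$.

Hence $d_x=x\circ x^{-1}=gw_Kg^{-1}$ is an element of $Y$ of length $2\ell(x)-k$, fixed by $\iota$. The operator $\Lambda_{d_x}=\Lambda_x\Lambda_x^{\mathsf T}$ is the diagonal projection onto the elements $gz$. By Step 2, every member of $Y$ is fixed by one of these projections.

Let $\mathcal D$ be the set of all $d_x$. For distinct $d,d'\in\mathcal D$ we have $d\circ d'\in\{0,d'\}$. Applying $\iota$ to $d'\circ d$ shows also that $d\circ d'\in\{0,d\}$. So $d\circ d'=0$.

The set $\mathcal D$ is finite. Indeed, a stub of length $k+r$ has successive reductions $x_r,\dots,x_0=w_K$. The $d_{x_i}$ have distinct lengths. By (6), each $x_i\circ x_j^{-1}$ is a member of $Y$ of length at most $k+2r$. It is fixed by $d_{x_i}$ on the left and by $d_{x_j}$ on the right, so these $(r+1)^2$ elements are distinct. The growth hypothesis therefore bounds $r$.

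Thus $e=\sum_{d\in\mathcal D}d$ is a left identity of $E$. Applying $\iota$, it is a two-sided identity.

**Step 5: the trace.** Give $E$ the inner product for which $Y$ is orthonormal, and put $f(\xi)=(\xi,e)$. Then
$$f(x\circ y)=(y,\Lambda_{x^{-1}}e)=\delta_{y,x^{-1}},\tag{9}$$
so $f$ is a trace on $E$. Extend $f$, $\circ$ and $\iota$ linearly to $M$.

For $h\in TL$, put $\phi_k(h)=h\cdot e\in M$. By Step 3, $\phi_k(h)\circ\xi=h\cdot\xi$. So $\phi_k:TL\to(M,\circ)$ is a homomorphism, and $\tau_k=f\phi_k$ is a trace.

To see that $\tau_k$ is $*$-invariant, consider the mirror homomorphism $\psi(h)=e\cdot h=\iota\phi_k(h^*)$. Let $\hat e=\sum_{d\in\mathcal D}c_d$, and let $\gamma$ be the image of $\hat e^2$ in $M$. Computing the image of $\hat eh\hat e$ in two ways gives
$$\gamma\circ\phi_k(h)=\psi(h)\circ\gamma.$$
The element $\gamma=v^k(e+O(u))$ is invertible in the Laurent series ring $E((u))$. Hence $f\phi_k(h)=f\psi(h)=f\phi_k(h^*)$.

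The coefficient of $c_{d'}$ in $c_xc_d$ lies in $v^{\ell(x)+\ell(d)+\ell(d')}\mathbb Z[v^{\pm2}]$, by [G1, Lemma 5.2(iv)]. Every member of $\mathcal D$ has length congruent to $k$ modulo 2. So $\tau_k$ is homogeneous.

Finally, put
$$\tau=\sum_{k=0}^{\alpha(X)}u^{2k}\tau_k.$$
By (8) and Step 2, $u^k\phi_k(c_x)$ equals $x+O(u)$ if $n(x)=k$, is $O(u)$ if $n(x)<k$, and is zero if $n(x)>k$. Now (9) gives $\tau(c_xc_{y^{-1}})=\delta_{xy}+O(u)$. ∎

**Proof of Theorem 1.** For a disjoint union of graphs, $TL$ and its canonical basis are tensor products. The right side of (1) is congruent to $\sum_zP^*_{z,x}P^*_{z,y}$, which is multiplicative over components. So a product of $\mu$-traces is a $\mu$-trace, and we may assume that $X$ is connected.

Cases 2 and 3 follow from Theorem 2 and Proposition 3.1.

Suppose $X$ has Property F. By Green's classification [G2, Theorem 6.3], $X$ is one of the following:

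* a complete graph, or a graph of type $\widetilde A$ or $\widetilde C$;
* a graph with $W_c$ finite, or $\widetilde E_6$, or the path with labels $3,3,4,3,3$.

Complete graphs have $\alpha=1$, so the first group is already covered.

The graphs in the second group are trees. For each of them, the number of FC elements of length $r$ is an ultimately periodic function of $r$, by Nadeau's classification [N], in which the last graph is called $Z_6$. So Proposition 4.1 gives Property B with a homogeneous trace. Since trees are bipartite, [G1, Theorem 7.10] shows that this trace satisfies (1). ∎

## 5. Counterexamples: proof of Theorem 3

In both examples all labels are 3. Thus $c_s^2=\delta c_s$, and $c_sc_tc_s=c_s$ for adjacent $s,t$.

### (a) The graph $K_{2,7}$ minus an edge

Take independent sets $K=\{s_0,\dots,s_6\}$ and $\{p,q\}$, and put $I=K\setminus\{s_0\}$. Join $p$ to every vertex of $K$, and $q$ to every vertex of $I$.

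The words $w_J\,pq\,w_{J'}$, with $J\subseteq I$ and $J'\subseteq K$, are reduced and FC, since both $p$ and $q$ lie between any two equal letters. Put $w=w_I\,pq\,w_K$. Expanding $c_I$ and $c_K$ gives
$$c_It_pt_qc_K\equiv t_w\pmod{u\mathcal L}.$$

We have
$$c_pc_q=t_pt_q+u(c_p+c_q)-u^2,\qquad c_Ic_pc_K=c_Ic_qc_K=\delta^5c_K,\qquad c_Ic_K=\delta^6c_K.$$
Since $2u\delta-u^2\delta^2=1-u^4$, it follows that
$$c_Ic_pc_qc_K=c_It_pt_qc_K+\delta^4(1-u^4)c_K.$$
Now $\delta^4u^4=(1+u^2)^4\equiv1\pmod{u\mathcal A^-}$. The characterization of the canonical basis therefore gives
$$c_w=c_Ic_pc_qc_K-(\delta^4-1)c_K.\tag{10}$$

The element $c_{s_0}$ commutes with $c_I$ and $c_q$, and $c_{s_0}c_pc_K=c_K$. Hence
$$c_{s_0}c_w=\delta^5c_K-\delta(\delta^4-1)c_K=\delta c_K.\tag{11}$$

A form as in Property B would satisfy
$$\delta\langle c_w,c_K\rangle=\langle c_w,c_{s_0}c_K\rangle=\langle c_{s_0}c_w,c_K\rangle=\delta\langle c_K,c_K\rangle.$$
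But $c_K=c_{w_K}$, so modulo $u\mathcal A^-$ we need $\langle c_w,c_K\rangle\equiv0$ and $\langle c_K,c_K\rangle\equiv1$. This is a contradiction, so Property B fails.

Property W asserts that $t_{sx}\in u\mathcal L$ whenever $x$ is FC and $sx$ is complex. It implies that $c_sc_x$ has integer coefficients whenever $sx>x$ [G1, Proposition 5.3]. Since $s_0w>w$, equation (11) shows that Property W fails.

In $\mathcal H$ we have
$$C_{w_I}C_pC_qC_{w_K}=C_{w_I}(T_pT_q+uT_p+uT_q)C_{w_K}+u^2\delta^6C_{w_K}.$$
The products $w_Jpw_{J'}$ and $w_Jqw_{J'}$ are reduced, because no member of $J\subseteq I$ is a left descent of $pw_{J'}$ or $qw_{J'}$. So the first summand is congruent to $T_w$ modulo $\sum_yu\mathcal A^-T_y$. Hence
$$C_w=C_{w_I}C_pC_qC_{w_K}-(v^4+6v^2+15+6u^2+u^4)\,C_{w_K}.$$
Comparison with (10) gives $\theta(C_w)\neq c_w$.

### (b) Type $\widetilde D_4$

Let $s_0$ be the central vertex and $s_1,\dots,s_4$ the leaves. Write $b_i=c_{s_i}$, and put
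$$w=s_1s_2s_0s_3s_4s_0s_1s_2,\qquad e=b_1b_2,\qquad Q=(b_3-u)(b_4-u),\qquad b=eb_0b_3b_4b_0e.$$

As in (a), $e(b_0-u)Q(b_0-u)e\equiv t_w\pmod{u\mathcal L}$. Using $eb_0e=\delta e$ and $eQ=Qe$, we find
$$e(b_0-u)Q(b_0-u)e=b-(1-u^4)(e+eQ).$$
Hence $c_w=b-e-eb_3b_4$. Since $b_3b=\delta eb_3b_4$, we obtain
$$c_{s_3}c_w=-c_y,\qquad y=s_1s_2s_3.$$
This is a negative structure constant.

For any form as in Property B,
$$\delta\langle c_w,c_y\rangle=\langle c_{s_3}c_w,c_y\rangle=-\langle c_y,c_y\rangle.$$
So the coefficient of $u$ in $\langle c_w,c_y\rangle$ is $-1$. Since $\tilde\mu(w,y)\ge0$ [EW], there is no $\mu$-trace. ∎

## References

* [BH] Y. Benoist, P. de la Harpe, *Adhérence de Zariski des groupes de Coxeter*, Compos. Math. 140 (2004).
* [E] B. Elias, *A diagrammatic Temperley–Lieb categorification*, arXiv:1003.3416.
* [EMTW] B. Elias, S. Makisumi, U. Thiel, G. Williamson, *Introduction to Soergel Bimodules*, Springer, 2020.
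* [EW] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).
* [G1] R. M. Green, *Generalized Jones traces and Kazhdan–Lusztig bases*, J. Pure Appl. Algebra 211 (2007); arXiv:math/0509362.
* [G2] R. M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. 48 (2006); arXiv:math/0509363.
* [G3] R. M. Green, *On the Markov trace for Temperley–Lieb algebras of type $E_n$*, arXiv:0704.0283.
* [GL1] R. M. Green, J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. 6 (1999).
* [GL2] R. M. Green, J. Losonczy, *A projection property for Kazhdan–Lusztig bases*, Int. Math. Res. Not. (2000); arXiv:math/9908011.
* [GL3] R. M. Green, J. Losonczy, *Fully commutative Kazhdan–Lusztig cells*, Ann. Inst. Fourier 51 (2001).
* [GX] R. M. Green, T. Xu, *Kazhdan–Lusztig cells of a-value 2 in a(2)-finite Coxeter systems*, Algebr. Comb. 6 (2023).
* [L] G. Lusztig, *Cells in affine Weyl groups II*, J. Algebra 109 (1987).
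* [N] P. Nadeau, *On the length of fully commutative elements*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1511.08788.
* [Sh] J.-Y. Shi, *Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups*, I and II, Proc. Amer. Math. Soc. 131 (2003) and 133 (2005).
* [So] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).
* [St] J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996).
* [X] N. Xi, *Lusztig's a-function for Coxeter groups with complete graphs*, arXiv:1106.2424.
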